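\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
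\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slice}{\mathbin{\downarrow}}

\title{Two-sided resolutions and derived mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-sided form of the Derived Mapping Space Lemma of Arakawa, Carranza and Kapulkin. Both the source and the target are resolved, and the resolution of the target has to be homotopy invariant only locally, with respect to a class of covers. We also give a necessary and sufficient condition for the resulting formula, and show by a monoid with ten elements that the hypothesis on covers cannot be dropped. As an application, three-arrow zig-zags compute the derived mapping spaces of partial model ($\infty$-)categories even when factorizations are not functorial.
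\end{abstract}

\section*{Introduction}

An $\infty$-category $\cC$ with a class $W$ of weak equivalences has a localization $\cC[W^{-1}]$, whose mapping spaces are known as derived mapping spaces. In practice they are computed by resolving objects. The classical result of this kind resolves both variables. Dwyer and Kan \cite{DK-function} showed that in a model category the derived mapping space from $X$ to $Y$ is the diagonal of $\cC(X^\bullet,Y_\bullet)$, for a cosimplicial resolution $X^\bullet$ and a simplicial resolution $Y_\bullet$. Mazel-Gee \cite{MG-fundamental} extended this to model $\infty$-categories.

In the absence of a model structure there are two lines of work. The first resolves a single variable. It includes the results of Nuiten \cite{Nuiten}, Cisinski \cite[\S7.2]{Cisinski} and Carranza--Kapulkin--Lindsey \cite{CKL}, and it leads to the Derived Mapping Space Lemma of Arakawa, Carranza and Kapulkin \cite[Thm.~2.2]{ACK}. That lemma concerns a weakly contractible diagram of weak equivalences $Y\to Y_i$. It says that the presheaf $\colim_i\cC(-,Y_i)$ is $\cC[W^{-1}](-,Y)$, provided that it inverts \emph{all} weak equivalences. This is a real restriction, since it forces every morphism into $Y$ in the localization to be represented by a cospan. A simplicial resolution in a model category need not satisfy it. Accordingly, the application to model categories in \cite{ACK} first passes to cofibrant objects, by means of a separate theorem of Cisinski.

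The second line uses zig-zags. It begins with the hammock localization \cite{DK-calculating}, carried over to $\infty$-categories by Mazel-Gee \cite{MG-hammocks} and Arakawa--Cnossen \cite{AC}. Both variables can be treated in this way. However, the general criteria for shortening zig-zags to three arrows \cite{DK-calculating,BK,AC} ask for a functorial factorization of weak equivalences. Thomas \cite{Thomas} dispenses with functoriality, but computes only the homotopy category.

We prove a statement that resolves both variables and needs no model structure, no functorial choices, and no limits or colimits in $\cC$.

\begin{theorem*}[Two-Sided Derived Mapping Space Lemma, cf.\ Theorem~\ref{thm:main}]
Let $W$ be a class of maps in an $\infty$-category $\cC$, and let $V\subseteq W$ be a class of covers. Let $X^\bullet\colon\cJ\to\cC\slice X$ and $Y_\bullet\colon\cI\to Y\slice\cC$ be diagrams of weak equivalences, with $\cI$ and $\cJ$ weakly contractible. If $\colim_j\cC(X^j,-)$ inverts $V$ and $\colim_i\cC(-,Y_i)$ inverts $W$ locally with respect to $V$, then
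\[ \cC[W^{-1}](X,Y)\simeq\colim_{(j,i)\in\cJ^\op\times\cI}\cC(X^j,Y_i). \]
\end{theorem*}

A class of covers is one satisfying an iterated Ore condition (Definition~\ref{def:covers}). Every wide subcategory that is stable under base change, or that has a Gabriel--Zisman calculus of right fractions, is an example. A suitable $X^\bullet$ always exists. Local inversion is often easy to check: when $W$ has the 2-out-of-3 property, it suffices that each weak equivalence factor, in any way at all, as a map inverted by the presheaf followed by a map in $V$. The lemma of \cite{ACK} is the case in which $V$ consists of the equivalences and $X^\bullet=X$.

We also examine how far the hypotheses can be relaxed. For any class of covers, Theorem~\ref{thm:converse} gives a necessary and sufficient condition on $Y_\bullet$ for the formula to hold for all $X$. In the Gabriel--Zisman case this condition is exactly local inversion. One would most like to assume nothing about $V$ beyond the existence of resolutions. That statement is false, already for a monoid with ten elements (Theorem~\ref{thm:monoid}).

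The theorem and its proof yield:
\begin{itemize}
\item a three-arrow description of derived mapping spaces that does not require functorial factorizations (Corollary~\ref{cor:three});
\item the theorems of Dwyer--Kan and Mazel-Gee, in a form that uses a single weak factorization system (Corollary~\ref{cor:frames});
\item a formula for localizing in two steps, which applies to cubical categories with more weak equivalences than homotopy equivalences (Corollary~\ref{cor:steps});
\item a criterion for a full subcategory to have the same localization (Corollary~\ref{cor:sub}).
\end{itemize}

\paragraph{Organization and style.}
Section~\ref{sec:prelim} introduces classes of covers and proves the facts about them that we need. Section~\ref{sec:main} contains the main theorem and its converse, and Section~\ref{sec:cons} the applications. The counterexamples are in Appendices~\ref{app:monoid} and~\ref{app:chu}. No particular model of $\infty$-categories is used. All limits, colimits and fibers are meant in the $\infty$-categorical sense.

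\section{Preliminaries}\label{sec:prelim}

This section recalls local presheaves and then develops classes of covers.

\paragraph{Size issues.}
We fix a universe in which $\cC$ and all indexing $\infty$-categories are small. We write $\cS$ for the $\infty$-category of small spaces and $\PSh(\cC)=\Fun(\cC^\op,\cS)$.

\medskip
The Yoneda embedding is written $A\mapsto h_A$. A \emph{wide subcategory} is a class of maps that contains the equivalences and is closed under homotopy and composition. For a class of maps $S$, we write $S\slice X\subseteq\cC\slice X$ and $Y\slice S\subseteq Y\slice\cC$ for the \emph{full} subcategories spanned by the members of $S$.

A presheaf is \emph{$S$-local} if it inverts $S$. A map $k$ of presheaves is an \emph{$S$-equivalence} if $\Map(k,G)$ is an equivalence for every $S$-local $G$. An $S$-equivalence between $S$-local presheaves is an equivalence. If $\gamma\colon\cC\to\cC[S^{-1}]$ is the localization, then $L_S=\gamma^*\gamma_!$ is the reflection onto $S$-local presheaves. We use the following standard facts.

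\begin{proposition}[{\cite[Props.~5.2.6.3 and 5.5.4.15]{HTT}}]\label{prop:standard}\leavevmode
\begin{enumerate}
\item The endofunctor $L_S$ of $\PSh(\cC)$ preserves colimits, and the unit $h_Y\to L_Sh_Y$ is the map $\cC(-,Y)\to\cC[S^{-1}](-,Y)$.
\item The $S$-equivalences form the smallest strongly saturated class containing $h_f$ for all $f\in S$. Hence a colimit-preserving functor $\PSh(\cC)\to\PSh(\cC')$ that sends these maps $h_f$ to $S'$-equivalences sends all $S$-equivalences to $S'$-equivalences.
\end{enumerate}
\end{proposition}

Taking $\cC'$ to be a point in (2) gives the following, for any diagram $X^\bullet\colon\cJ\to\cC$:
\begin{equation}\label{eq:pairing}
\text{if }\colim_{j\in\cJ^\op}\cC(X^j,-)\text{ inverts }S,\text{ then }F\mapsto\colim_{j\in\cJ^\op}F(X^j)\text{ inverts all $S$-equivalences.}
\end{equation}

For the rest of this section, $V$ is a wide subcategory of $\cC$.

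\begin{definition}\label{def:covers}
A class $\cK$ of maps in $\PSh(\cC)$ is \emph{$V$-admissible} if it is stable under base change and has the following property. For every $k\colon R\to h_A$ in $\cK$ with representable target, there is a map $l\colon h_{A'}\to R$ that is a finite composite of members of $\cK$ and for which $kl$ is represented by a map $A'\to A$ in $V$. Equivalences count as composites of length zero.

A map of presheaves is \emph{$V$-acyclic} if it belongs to some $V$-admissible class. We call $V$ a \emph{class of covers} if $h_v$ is $V$-acyclic for every $v\in V$.
\end{definition}

Suppose that $V$ is a class of covers, and take maps $A\to B$ in $\cC$ and $B'\to B$ in $V$. Applying the definition to $h_A\times_{h_B}h_{B'}\to h_A$, we obtain a square
\[ \begin{tikzcd} A'\ar[r]\ar[d] & B'\ar[d]\\ A\ar[r] & B\end{tikzcd} \]
with $A'\to A$ in $V$. This is the \emph{Ore condition}. The definition asks in addition that the map $h_{A'}\to h_A\times_{h_B}h_{B'}$ again admit Ore squares, and so on indefinitely.

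\begin{lemma}\label{lem:closure}
The $V$-acyclic maps form a $V$-admissible class that contains the equivalences and is closed under composition.
\end{lemma}

\begin{proof}
A union of admissible classes is admissible. It remains to show that, if $\cK$ is admissible, so is the class $\cK^\circ$ of finite composites of its members. This class is stable under base change. Given $R\to h_A$ in $\cK^\circ$, we construct $l$ by induction on the length, taking $A'=A$ in length zero. Write the map as $R\to R_1\to h_A$, with the first factor in $\cK$. By induction there is $h_{A_1}\to R_1$ in $\cK^\circ$ with $A_1\to A$ in $V$. The projection $h_{A_1}\times_{R_1}R\to h_{A_1}$ is in $\cK$, so there is $h_{A'}\to h_{A_1}\times_{R_1}R$ in $\cK^\circ$ with $A'\to A_1$ in $V$. Compose this map with the projection to $R$, which lies in $\cK^\circ$.
\end{proof}

The next proposition is the reason for the definition. Its proof is modeled on the familiar proof that truncated objects of an $\infty$-topos are hypercomplete \cite[\S6.5.2]{HTT}.

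\begin{proposition}\label{prop:acyclic}
Every $V$-acyclic map is a $V$-equivalence.
\end{proposition}

\begin{proof}
Let $G$ be $V$-local. It is the limit of its objectwise Postnikov truncations, which are again $V$-local. We may therefore assume that $G$ is $n$-truncated. Then $\Map(k,G)$ is an $n$-truncated map for every $k$. We show that if $\Map(k,G)$ is $m$-truncated for all $V$-acyclic $k$, where $m\geq-1$, then it is $(m-1)$-truncated for all such $k$. This suffices, since $(-2)$-truncated maps are equivalences.

First let $k\colon R\to h_A$ be $V$-acyclic. By Lemma~\ref{lem:closure} there is a $V$-acyclic $l\colon h_{A'}\to R$ with $A'\to A$ in $V$. The composite
\[ G(A)\xrightarrow{k^*}\Map(R,G)\xrightarrow{l^*}G(A') \]
is an equivalence. Thus $k^*$ is equivalent to a section of the $m$-truncated map $l^*$, and so it is $(m-1)$-truncated.

For a general $V$-acyclic $k\colon R'\to R$, write $R$ as a colimit of representables. Colimits of presheaves are universal, so $k$ is the colimit of its base changes $k_\alpha$ to these representables. Hence $\Map(k,G)$ is the limit of the $(m-1)$-truncated maps $\Map(k_\alpha,G)$, and it is $(m-1)$-truncated.
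\end{proof}

We have two sources of acyclic maps. The first is an ambient $\infty$-category in which base changes exist.

\begin{lemma}\label{lem:transfer}
Let $\cE$ be a locally small $\infty$-category, and let $T$ be a class of maps of $\cE$ whose base changes exist and lie in $T$. Let $\cA\subseteq\cE$ be a small full subcategory with a wide subcategory $V'$. Suppose that for every $E\to A$ in $T$ with $A\in\cA$, there is $A'\to E$ in $T$ such that $A'\in\cA$ and the composite $A'\to A$ is in $V'$. Then the restricted Yoneda functor $\rho\colon\cE\to\PSh(\cA)$ sends $T$ to $V'$-acyclic maps. In particular, if $V'\subseteq T$, then $V'$ is a class of covers.
\end{lemma}

\begin{proof}
We check that the base changes of maps in $\rho(T)$ form a $V'$-admissible class. Let $R\to h_A$ be the base change of $\rho(E'\to E)$ along a map $h_A\to\rho E$, where $E'\to E$ is in $T$. By the Yoneda lemma, $h_A\to\rho E$ comes from a map $A\to E$. Since $\rho$ preserves pullbacks, $R\simeq\rho(A\times_EE')$. Apply the hypothesis to $A\times_EE'\to A$, and then apply $\rho$.
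\end{proof}

The second source is a local lifting property of the kind used for simplicial presheaves \cite{DI}. We put $S^{-1}=\varnothing$, and call a map out of $S^{n-1}$ \emph{null} if it extends over the $n$-disk.

\begin{definition}\label{def:loctriv}
A map of presheaves $k\colon R'\to R$ is \emph{$V$-locally trivial} if the following holds for all $A\in\cC$, $x\in R(A)$ and $n\geq0$. Every map from $S^{n-1}$ to the fiber of $k$ over $x$ becomes null in the fiber over $v^*x$, for some $v\colon A'\to A$ in $V$. We call $V$ a \emph{Gabriel--Zisman class} if $h_v$ is $V$-locally trivial for every $v\in V$.
\end{definition}

Equivalently, every lifting problem of $S^{n-1}\to\ast$ against $R'(A)\to R(A)$ has a solution after restriction along some map in $V$. In this form it is clear that locally trivial maps are closed under base change and composition. The condition also says that each iterated diagonal $R'\to(R')^{S^{n-1}}\times_{R^{S^{n-1}}}R$ is locally surjective on $\pi_0$. So the diagonal of a locally trivial map is locally trivial.

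We will twice use the graph factorization. For maps $l\colon R''\to R'$ and $k\colon R'\to R$, it writes $l$ as
\begin{equation}\label{eq:graph}
R''\longrightarrow R''\times_RR'\longrightarrow R'.
\end{equation}
The first map is a base change of the diagonal of $k$, and the second is a base change of $kl$.

\begin{lemma}\label{lem:loctriv}
Every Gabriel--Zisman class is a class of covers. If $V$ is a class of covers, then every $V$-locally trivial map is $V$-acyclic.
\end{lemma}

\begin{proof}
Let $\cK$ consist of the maps that are $V$-acyclic or $V$-locally trivial. Under either hypothesis $\cK$ contains $h_v$ for all $v\in V$, and both claims follow if $\cK$ is admissible. It is stable under base change, so we need only consider a locally trivial map $k\colon R\to h_A$. The case $n=0$ of Definition~\ref{def:loctriv} gives $l\colon h_{A'}\to R$ with $kl\simeq h_v$ and $v\in V$. By \eqref{eq:graph}, $l$ is a composite of two members of $\cK$.
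\end{proof}

\begin{example}\label{ex:covers}
The following are classes of covers.
\begin{enumerate}
\item Any wide subcategory $V$ that is \emph{stable under base change}, meaning that all base changes of its members exist and lie in $V$. This is Lemma~\ref{lem:transfer} with $\cE=\cA=\cC$ and $T=V$. The class of equivalences is an instance.
\item Any wide subcategory of an ordinary category that admits a calculus of right fractions \cite{GZ}. For the maps $h_v$, the cases $n=0$ and $n=1$ of Definition~\ref{def:loctriv} are the Ore and cancellation axioms, and the other cases hold automatically.
\item The acyclic fibrations in the category of cofibrant objects of a model category, although base changes need not exist there. In Lemma~\ref{lem:transfer}, take $\cE$ to be the model category and $T$ its acyclic fibrations.
\end{enumerate}
\end{example}

Finally, a class of covers supplies resolutions of the source. When $V$ is stable under base change, part (2) below is the formula of \cite{Nuiten} and \cite[\S7.2]{Cisinski}.

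\begin{proposition}\label{prop:canonical}
Let $V$ be a class of covers and $X\in\cC$.
\begin{enumerate}
\item If a full subcategory $\cJ\subseteq\cC\slice X$ is closed under precomposition with maps in $V$, then the functor $\colim_{(A\to X)\in\cJ^\op}\cC(A,-)$ inverts $V$.
\item There is an equivalence $(L_VF)(X)\simeq\colim_{(A\to X)\in(V\slice X)^\op}F(A)$, natural in $F\in\PSh(\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard $\cJ$ as a full subcategory of $\cE=\PSh(\cC)\slice h_X$. Let $T$ consist of the maps whose underlying map of presheaves is $V$-acyclic, and let $V'$ consist of the maps of $\cJ$ lying over $V$. Lemma~\ref{lem:closure} and the assumption on $\cJ$ give the hypotheses of Lemma~\ref{lem:transfer}. For $v\colon Z'\to Z$ in $V$, the map $h_v\times h_X$ is in $T$. Its image under $\rho$ is the restriction of $\cC(-,Z')\to\cC(-,Z)$ to $\cJ$, and this is a $V'$-equivalence by Proposition~\ref{prop:acyclic}. Constant presheaves are $V'$-local, so it induces an equivalence on colimits.

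(2) By (1) and \eqref{eq:pairing}, the unit $F\to L_VF$ induces an equivalence on colimits over $(V\slice X)^\op$. The restriction of $L_VF$ to $V\slice X$ is equivalent to the constant presheaf at $(L_VF)(X)$. Moreover, $V\slice X$ has a terminal object, so it is weakly contractible.
\end{proof}

\section{The Two-Sided Derived Mapping Space Lemma}\label{sec:main}

Consider resolutions $X^\bullet$ and $Y_\bullet$ in a model category. Neither $\cC(X^\bullet,-)$ nor $\cC(-,Y_\bullet)$ need invert all weak equivalences. The first inverts the acyclic fibrations, the second inverts the acyclic cofibrations, and every weak equivalence is a composite of one map of each kind. The next two definitions abstract this situation. Throughout, $W$ is an arbitrary class of maps in $\cC$, and $\gamma\colon\cC\to\cC[W^{-1}]$ is the localization.

\begin{definition}\label{def:local}
Let $V$ be a wide subcategory of $\cC$. A \emph{$V$-cover} of a map $w\colon A\to B$ is a map $w'$ together with a commutative square
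\[ \begin{tikzcd} A'\ar[r,"w'"]\ar[d,"a"'] & B'\ar[d,"b"]\\ A\ar[r,"w"] & B\end{tikzcd} \]
in which $a,b\in V$. A presheaf $P$ \emph{inverts $W$ locally} with respect to $V$ if the following holds whenever $w\colon A\to B$ is a $V$-cover of a member of $W$. For all $x\in P(A)$ and $n\geq0$, every map from $S^{n-1}$ to the fiber of $P(w)$ over $x$ becomes null in the fiber of $P(w')$ over $a^*x$, for some $V$-cover $w'$ of $w$.
\end{definition}

\begin{example}\label{ex:local}\leavevmode
\begin{enumerate}
\item If $V$ is the class of equivalences, then $P$ inverts $W$ locally if and only if it inverts $W$.
\item Suppose that $W$ is a wide subcategory with the 2-out-of-3 property, and that $V\subseteq W$. Then every $V$-cover of a member of $W$ is in $W$. So $P$ inverts $W$ locally as soon as each $w\in W$ has one $V$-cover that $P$ inverts. A factorization $w\simeq vu$, with $v\in V$ and $P(u)$ invertible, provides such a cover.
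\end{enumerate}
\end{example}

\begin{definition}\label{def:res}
A \emph{two-sided resolution} of a pair of objects $(X,Y)$ consists of diagrams $X^\bullet\colon\cJ\to\cC\slice X$ and $Y_\bullet\colon\cI\to Y\slice\cC$ and a class of covers $V$ inverted by $\gamma$, such that:
\begin{enumerate}
\item[(T1)] $\cI$ and $\cJ$ are weakly contractible;
\item[(T2)] $\gamma$ inverts the structure maps $X^j\to X$ and $Y\to Y_i$;
\item[(T3)] the functor $Q=\colim_{j\in\cJ^\op}\cC(X^j,-)$ inverts $V$;
\item[(T4)] the presheaf $P=\colim_{i\in\cI}\cC(-,Y_i)$ inverts $W$ locally with respect to $V$.
\end{enumerate}
\end{definition}

By Proposition~\ref{prop:canonical}, the inclusion of $V\slice X$ always satisfies the conditions on $X^\bullet$.

Conditions (T1) and (T2) identify $\colim_{j,i}\cC[W^{-1}](X^j,Y_i)$ with $\cC[W^{-1}](X,Y)$. Under these two conditions alone, $\gamma$ therefore induces a comparison map
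\[ \Phi\colon\colim_{(j,i)\in\cJ^\op\times\cI}\cC(X^j,Y_i)\longrightarrow\cC[W^{-1}](X,Y), \]
which is natural in the two augmented diagrams. By Proposition~\ref{prop:standard}(1), $\Phi$ is equivalent to the map
\begin{equation}\label{eq:phi}
\colim_{j\in\cJ^\op}P(X^j)\longrightarrow\colim_{j\in\cJ^\op}(L_WP)(X^j)
\end{equation}
induced by the unit of $L_W$.

\begin{theorem}[Two-Sided Derived Mapping Space Lemma]\label{thm:main}
For every two-sided resolution of $(X,Y)$, the map $\Phi$ is an equivalence.
\end{theorem}

The main step is to show that $L_V$ turns local inversion into actual inversion. We do this by treating all weak equivalences at once, as the objects of an $\infty$-category. Let $\cA\subseteq\Fun([1],\cC)$ be the full subcategory spanned by the $V$-covers of members of $W$. It contains $W$ and is closed under passing to $V$-covers. Let $V'$ be the class of maps in $\cA$ with both components in $V$. The source and target functors $s,t\colon\cA\to\cC$ give, for each presheaf $F$ on $\cC$, a natural map
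\[ \theta_F\colon t^*F\longrightarrow s^*F \]
whose component at $w$ is $F(w)$. Definition~\ref{def:local} says precisely that $\theta_P$ is $V'$-locally trivial.

\begin{proposition}\label{prop:key}
Let $V$ be a class of covers in $\cC$, and let $F\in\PSh(\cC)$.
\begin{enumerate}
\item $V'$ is a class of covers in $\cA$.
\item The map $L_{V'}(\theta_F)$ is equivalent to $\theta_{L_VF}$.
\item If $F$ inverts $W$ locally with respect to $V$, then $L_VF$ is $W$-local.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard $\cA$ as a full subcategory of $\cE=\Fun([1],\PSh(\cC))$. Let $T$ be the class of maps in $\cE$ with both components $V$-acyclic. It is stable under base change, and it contains $V'$ because $V$ is a class of covers. To apply Lemma~\ref{lem:transfer}, take a map in $T$ from an object $R_0\to R_1$ to an object $h_A\to h_B$ of $\cA$. By Lemma~\ref{lem:closure}, there is a $V$-acyclic map $h_{B'}\to R_1$ with $B'\to B$ in $V$. Both maps in
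\[ R_0\times_{R_1}h_{B'}\longrightarrow R_0\longrightarrow h_A \]
are $V$-acyclic. Hence there is a $V$-acyclic map $h_{A'}\to R_0\times_{R_1}h_{B'}$ with $A'\to A$ in $V$. We obtain a diagram
\[ \begin{tikzcd} h_{A'}\ar[r]\ar[d] & R_0\ar[r]\ar[d] & h_A\ar[d]\\ h_{B'}\ar[r] & R_1\ar[r] & h_B. \end{tikzcd} \]
Its left square is a map in $T$. Its outer rectangle exhibits $A'\to B'$ as a $V$-cover of $A\to B$, so it is a map of $\cA$ lying in $V'$. Lemma~\ref{lem:transfer} now shows that $V'$ is a class of covers, and that $\rho\colon\cE\to\PSh(\cA)$ sends $T$ to $V'$-acyclic maps.

(2) For $R\in\PSh(\cC)$ there are natural equivalences $s^*R\simeq\rho(R\to\ast)$ and $t^*R\simeq\rho(\id_R)$. It follows that $s^*h_v$ and $t^*h_v$ lie in $\rho(T)$ for every $v\in V$. They are therefore $V'$-equivalences, by Proposition~\ref{prop:acyclic}. The functors $s^*$ and $t^*$ preserve colimits, so by Proposition~\ref{prop:standard}(2) they send all $V$-equivalences to $V'$-equivalences. Thus the unit $\eta\colon F\to L_VF$ gives a square
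\begin{equation}\label{eq:square}
\begin{tikzcd} t^*F\ar[r,"\theta_F"]\ar[d,"t^*\eta"'] & s^*F\ar[d,"s^*\eta"]\\ t^*L_VF\ar[r,"\theta_{L_VF}"] & s^*L_VF \end{tikzcd}
\end{equation}
whose vertical maps are $V'$-equivalences. The presheaves in the bottom row are $V'$-local, which proves the claim.

(3) By (1), Lemma~\ref{lem:loctriv} and Proposition~\ref{prop:acyclic}, the locally trivial map $\theta_F$ is a $V'$-equivalence. By (2), $\theta_{L_VF}$ is then an equivalence. Its component at $w\in W$ is $(L_VF)(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (T4) and Proposition~\ref{prop:key}(3), the presheaf $L_VP$ is $W$-local. Since $\gamma$ inverts $V$, every $W$-local presheaf is $V$-local, and so $P\to L_VP$ is a $W$-equivalence. Together these facts identify $P\to L_WP$ with $P\to L_VP$. In particular, $P\to L_WP$ is a $V$-equivalence. By (T3) and \eqref{eq:pairing}, the map \eqref{eq:phi} is an equivalence.
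\end{proof}

\begin{remark}\label{rmk:ack}
In \cite[Def.~2.1]{ACK}, a \emph{resolution} of $Y$ in $(\cC,W)$ is a diagram $Y_\bullet$ that satisfies its part of (T1) and (T2), and for which $P$ inverts $W$. We call the dual notion a \emph{coresolution}. Let $V$ be the class of equivalences, let $\cJ$ be a point and let $X^\bullet=X$. By Example~\ref{ex:local}(1), Definition~\ref{def:res} then becomes their definition, and Theorem~\ref{thm:main} becomes \cite[Thm.~2.2]{ACK}. The use of $\gamma^*\gamma_!$ to obtain \eqref{eq:phi} is taken from their proof. The new ingredient is Proposition~\ref{prop:key}.
\end{remark}

The same method gives an exact criterion. For $w\in W$, let $\Cov(w)=V'\slice w$ be the $\infty$-category of $V$-covers $w'\colon A'\to B'$ of $w$, with all maps over $w$ as morphisms.

\begin{theorem}\label{thm:converse}
Let $V$ be a class of covers inverted by $\gamma$, and let $Y_\bullet$ satisfy its part of \textup{(T1)} and \textup{(T2)}. The following are equivalent.
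\begin{enumerate}
\item[(a)] $\Phi$ is an equivalence for every $X$ and every $X^\bullet$ satisfying \textup{(T1)--(T3)}.
\item[(b)] For every $X$, $\Phi$ is an equivalence when $X^\bullet$ is the inclusion of $V\slice X$.
\item[(c)] For every $w\in W$, the following map is an equivalence:
\[ \colim_{w'\in\Cov(w)^\op}P(B')\longrightarrow\colim_{w'\in\Cov(w)^\op}P(A'). \]
\end{enumerate}
If $V$ is a Gabriel--Zisman class, these conditions are also equivalent to \textup{(T4)}.
\end{theorem}

\begin{proof}
We compare each condition with the statement $(\ast)$ that $L_VP$ is $W$-local. The proof of Theorem~\ref{thm:main} derives (a) from $(\ast)$, and (a) implies (b) by Proposition~\ref{prop:canonical}(1). In the situation of (b), Proposition~\ref{prop:canonical}(2) identifies \eqref{eq:phi} with $(L_VP)(X)\to(L_WP)(X)$. So (b) implies $(\ast)$.

By Proposition~\ref{prop:key}(1), we may also apply Proposition~\ref{prop:canonical}(2) to $(\cA,V')$. This identifies the map in (c) with the component of $L_{V'}(\theta_P)$ at $w$. By Proposition~\ref{prop:key}(2), that component is $(L_VP)(w)$. Hence (c) is equivalent to $(\ast)$.

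We know that (T4) implies $(\ast)$. For the converse, let $V$ be a Gabriel--Zisman class. By the Ore condition and closure under composition, the sieves that contain a member of $V$ form a Grothendieck topology on $\cC$. A map is $V$-locally trivial exactly when its sheafification and all iterated diagonals of its sheafification are effective epimorphisms. This means that its sheafification is $\infty$-connective \cite[Prop.~6.5.1.18]{HTT}. The $\infty$-connective maps of an $\infty$-topos form a strongly saturated class \cite[Prop.~6.5.2.8]{HTT}, and hence so do the $V$-locally trivial maps. This class contains every $h_v$, so it contains the $V$-equivalence $\eta\colon P\to L_VP$.

Let $w\colon A\to B$ be in $\cA$. Any map $A'\to A$ in $V$ is part of a $V$-cover of $w$, with $B'=B$. By the Ore condition, so is any map $B'\to B$ in $V$. Therefore $s^*\eta$ and $t^*\eta$ are $V'$-locally trivial. Now assume $(\ast)$. Then $L_VP$ inverts $W$ and $V$, so $\theta_{L_VP}$ is an equivalence. The square \eqref{eq:square} shows that $s^*\eta\circ\theta_P$ is locally trivial. By \eqref{eq:graph}, $\theta_P$ is a composite of two locally trivial maps, which gives (T4).
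\end{proof}

\begin{remark}
For other classes of covers, (T4) can be strictly stronger than (c). Let $\cC$ be the category of nonempty finite sets, $V$ the surjections and $W$ all maps. Then $\cC[V^{-1}]$ is terminal, so $(\ast)$ always holds. However, $h_Y$ does not invert $W$ locally when $Y$ has two elements. Indeed, two distinct maps $\{0,1\}\to Y$ that agree at $0$ remain distinct after precomposition with any surjection.
\end{remark}

\section{Consequences}\label{sec:cons}

\emph{Throughout this section, $W$ is a wide subcategory of $\cC$ with the 2-out-of-3 property.}

We begin with zig-zags. For wide subcategories $U,V\subseteq W$, let
\[ Z_{V,U}(X,Y)=(V\slice X)\times_{\cC}\Fun([1],\cC)\times_{\cC}(Y\slice U). \]
Its objects are the zig-zags $X\xleftarrow{v}X'\to Y'\xleftarrow{u}Y$ with $v\in V$ and $u\in U$. Its morphisms are the natural transformations that fix $X$ and $Y$; their components are automatically in $W$.

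\begin{corollary}\label{cor:three}
Let $U,V\subseteq W$ be such that $V$ is a class of covers in $\cC$ and $U^\op$ is a class of covers in $\cC^\op$. Suppose that every member of $W$ can be written as $vu$ with $u\in U$ and $v\in V$. Then, for all $X$ and $Y$, the classifying spaces of $Z_{V,U}(X,Y)$ and of $Z_{W,W}(X,Y)$ are both equivalent to $\cC[W^{-1}](X,Y)$.
\end{corollary}

\begin{proof}
Let $(\cJ,\cI)$ be either $(V\slice X,\,Y\slice U)$ or $(W\slice X,\,Y\slice W)$, with the inclusions as diagrams. Conditions (T1) and (T2) are clear, and (T3) is Proposition~\ref{prop:canonical}(1). By the dual of that proposition $P$ inverts $U$, so Example~\ref{ex:local}(2) gives (T4). Thus $\Phi$ is an equivalence.

It remains to identify the source of $\Phi$. The $\infty$-category of zig-zags is a cocartesian fibration over $\cI$. Its fiber over $i$ is the right fibration over $\cJ$ classified by $\cC(X^\bullet,Y_i)$. The classifying space of a cartesian or cocartesian fibration is the colimit of the classifying spaces of its fibers \cite[\S3.3.4]{HTT}. So the classifying space in question is $\colim_i\colim_j\cC(X^j,Y_i)$.
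\end{proof}

By Example~\ref{ex:covers}(1), the corollary applies whenever $V$ is stable under base change and $U$ is stable under cobase change. These are the stability axioms of a partial model category \cite{BK}. Thus the three-arrow formula for partial model categories holds without functoriality of the factorization, and it holds for $\infty$-categories. Compare \cite[Prop.~3.3]{AC}, where a functorial factorization is assumed.

\begin{example}
The corollary applies in cases where no one-sided resolution exists. The simplest is the free category on $X\xleftarrow{v}X'\to Y'\xleftarrow{u}Y$, with $V$, $U$ and $W$ generated by $v$, by $u$, and by both. No object under $Y$ receives a map from $X$, although $\cC[W^{-1}](X,Y)$ is nonempty. Hence $Y$ has no resolution in the sense of Remark~\ref{rmk:ack}. Dually, $X$ has no coresolution.
\end{example}

Next we turn to frames.

\begin{corollary}\label{cor:frames}
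Suppose that $\cC$ has pullbacks and finite colimits, and let $(\mathrm{Cof},V)$ be a weak factorization system with $V\subseteq W$. Let $X^\bullet\colon\Delta\to\cC\slice X$ have its structure maps in $W$ and its latching maps in $\mathrm{Cof}$. Let $Y_\bullet$ satisfy its part of \textup{(T1)} and \textup{(T2)}. If $P$ inverts the maps in $\mathrm{Cof}\cap W$ with cofibrant domain, then
\[ \cC[W^{-1}](X,Y)\simeq\colim_{([n],i)\in\Delta^\op\times\cI}\cC(X^n,Y_i). \]
\end{corollary}

Here an object is cofibrant if the map to it from the initial object is in $\mathrm{Cof}$.

\begin{proof}
The right class $V$ is a wide subcategory that is stable under base change, so it is a class of covers. For $v\in V$, the lifting property says that the relative matching maps of the map of simplicial spaces $\cC(X^\bullet,v)$ are surjective on $\pi_0$. A map of simplicial spaces with this property induces an equivalence on colimits \cite[\S A.5]{SAG}. (When $\cC$ is an ordinary category, it is a trivial Kan fibration of simplicial sets.) This proves (T3).

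Given $w\colon A\to B$ in $W$, choose $A'\to A$ in $V$ with $A'$ cofibrant. Factor $A'\to B$ as $vu$ with $u\in\mathrm{Cof}$ and $v\in V$. Then $u$ is a $V$-cover of $w$. It lies in $W$, so $P$ inverts it. Example~\ref{ex:local}(2) gives (T4), and Theorem~\ref{thm:main} applies.
\end{proof}

In a model ($\infty$-)category, the dual of the argument for (T3) shows that $P$ inverts all acyclic cofibrations when $Y_\bullet$ is a simplicial resolution. We thus recover the formulas of \cite{DK-function} and \cite{MG-fundamental}, without first comparing $\cC$ with its subcategory of cofibrant objects.

Proposition~\ref{prop:key} is also useful when no resolution of the target is given.

\begin{corollary}\label{cor:steps}
Let $V\subseteq W$ be a class of covers. Let $U\subseteq W$ be any class such that every member of $W$ has a $V$-cover in $U$. Then
\[ \cC[W^{-1}](X,Y)\simeq\colim_{(X'\to X)\in(V\slice X)^\op}\cC[U^{-1}](X',Y). \]
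\end{corollary}

\begin{proof}
The presheaf $L_Uh_Y$ inverts $W$ locally, by Example~\ref{ex:local}(2). So $L_VL_Uh_Y$ is $W$-local, by Proposition~\ref{prop:key}(3). The map $h_Y\to L_VL_Uh_Y$ is a $W$-equivalence, and hence its target is $L_Wh_Y$. Now apply Proposition~\ref{prop:canonical}(2).
\end{proof}

For instance, let $\cC$ be the underlying category of a cubical category $\mathsf{C}$ with weak tensors or weak cotensors by the $1$-cube, and let $U$ be its homotopy equivalences. By \cite[Thm.~3.8 and App.~B]{ACK}, the presheaf $\cC[U^{-1}](-,Y)$ is given by the enriched mapping spaces $\mathsf{C}(-,Y)$. For any $W$ and $V$ as in the corollary, the derived mapping space for $W$ is therefore the colimit of $\mathsf{C}(X',Y)$ over the covers $X'\to X$.

Our last consequence resembles the comparison lemma of sheaf theory. For the cofibrant objects of a model category it is well known \cite{DK-function,Hinich,Cisinski}.

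\begin{corollary}\label{cor:sub}
Let $V\subseteq W$ be a class of covers, and let $\cB\subseteq\cC$ be a full subcategory. Suppose that every object of $\cC$ receives a map in $V$ from an object of $\cB$. Then $\cB[W_\cB^{-1}]\to\cC[W^{-1}]$ is an equivalence, where $W_\cB=W\cap\cB$.
\end{corollary}

\begin{proof}
Essential surjectivity is clear. Apply Lemma~\ref{lem:transfer} to $\cB\subseteq\PSh(\cC)$, with $T$ the $V$-acyclic maps and $V'=V\cap\cB$. Its hypothesis holds because the map $h_{A'}\to R$ given by Lemma~\ref{lem:closure} can be precomposed with a map in $V$ whose source is in $\cB$. By Proposition~\ref{prop:acyclic}, the restriction $\rho\colon\PSh(\cC)\to\PSh(\cB)$ therefore sends $h_v$ to a $W_\cB$-equivalence for every $v\in V$.

By the Ore condition and the assumption on $\cB$, every $w\in W$ has a $V$-cover lying in $\cB$. This cover is in $W_\cB$, so $\rho(h_w)$ is a $W_\cB$-equivalence by 2-out-of-3. Thus $\rho$ sends all $W$-equivalences to $W_\cB$-equivalences. It also preserves local presheaves. For $Y\in\cB$, it therefore carries $h_Y\to L_Wh_Y$ to $h_Y\to L_{W_\cB}h_Y$. By Proposition~\ref{prop:standard}(1), this is full faithfulness.
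\end{proof}

\appendix

\section{A finite counterexample}\label{app:monoid}

It is natural to hope that the assumption that $V$ is a class of covers can be replaced by the mere existence of resolutions, in the sense of Remark~\ref{rmk:ack}. The following theorem rules this out.

\begin{theorem}\label{thm:monoid}
There is a category $\cC$ with one object and ten morphisms, together with wide subcategories $U$ and $V$, such that the following hold for the class $W$ of all maps.
\begin{enumerate}
\item Every map factors as $vu$ with $u\in U$ and $v\in V$.
\item The object has a resolution $Y_\bullet$ in $(\cC,U)$ and a coresolution $X^\bullet$ in $(\cC,V)$.
\item The $\infty$-category $\cC[W^{-1}]$ is terminal, but $\colim_{j,i}\cC(X^j,Y_i)\simeq S^2$.
\end{enumerate}
In particular, \textup{(T1)--(T4)} hold for $V$, and $\Phi$ is not an equivalence.
\end{theorem}

The example is built from the $2\times2$ rectangular band, which Fiedorowicz \cite{Fiedorowicz} used to construct a finite monoid with classifying space $S^2$.

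\begin{proof}
Let $L=\{a_1,a_2\}$ and $R=\{b_1,b_2\}$ be the semigroups with $aa'=a$ and $bb'=b'$. Adjoin zeros to obtain $L_0$ and $R_0$, and put
\[ M=\{1\}\sqcup(L_0\times R_0),\qquad U=\{1\}\sqcup(L_0\times R),\qquad V=\{1\}\sqcup(L\times R_0). \]
Let $\cC=BM$ be the associated one-object category. The only element outside $U\cup V$ is $(0,0)=(a_1,0)(0,b_1)$, which proves (1). The zero of $M$ is a natural transformation from the constant endofunctor of $\cC$ to the identity. Hence $\cC[W^{-1}]$ is terminal.

The element $z=(0,b_1)\in U$ satisfies $uz=z$ for all $u\in U$. Therefore $BU$ is weakly contractible, and $z$ lifts the inclusion $BU\to\cC$ to a diagram $Y_\bullet$ under the object. The presheaf $P$ is the space of homotopy orbits $M_{hU}$ for left multiplication, with its residual right $M$-action. As a left $U$-set,
\[ M=U\sqcup(L_0\times\{0\}),\qquad L_0\times\{0\}\cong L_0\times\{b_1\}=Ue, \]
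where $e=(a_1,b_1)$ is idempotent. Both summands are retracts of the free $U$-set $U$, so both have contractible homotopy orbits. Thus $P$ is a two-element set. The elements of $U$ act on it as the identity, and all other elements act as the constant map at the class of $(0,0)$. So $Y_\bullet$ is a resolution in $(\cC,U)$.

Exchanging the two factors, and exchanging $a_i$ with $b_i$, defines an anti-automorphism of $M$ that swaps $U$ and $V$. It follows that $BV\to\cC$ underlies a coresolution $X^\bullet$ in $(\cC,V)$. This proves (2).

The double colimit is $P_{hV}$, which we compute using right $V$-sets. Let $V$ act on $R_0$ through the second coordinate. Then $R_0\cong\{a_i\}\times R_0=(a_i,b_1)V$ is a retract of $V$, so $(R_0)_{hV}\simeq\ast$. The subset $N=V\smallsetminus\{1\}$ is the disjoint union of two copies of $R_0$, so $N_{hV}\simeq S^0$. Hence the double $D=V\sqcup_NV$ satisfies $D_{hV}\simeq S^1$.

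The maps $V\to R_0$ given by $v\mapsto b_1v$ and $v\mapsto b_2v$ agree on $N$, so they define a map $D\to R_0$. Let $E$ be the homotopy pushout of this map and the fold map $D\to V$. The underlying space of $E$ is $R_0$ with one edge attached, joining $b_1$ to $b_2$. So $E$ is equivalent to the right $V$-set $R_0/(b_1\sim b_2)$, which is $P$. Taking homotopy orbits gives $P_{hV}\simeq\ast\sqcup_{S^1}\ast\simeq S^2$.
\end{proof}

\section{Chu spaces}\label{app:chu}

A second family of examples shows that the failure persists for Cisinski's calculi of fractions \cite[\S7.2]{Cisinski}. It also shows that approximate base changes do not suffice, and that Corollary~\ref{cor:three} needs the 2-out-of-3 property. We use a space-valued version of the Chu construction \cite{Barr}.

Fix a nonempty space $K$, and let $\Fin$ be the category of finite sets. Let $\cC$ be the comma $\infty$-category of the inclusion $\Fin\to\cS$ and the functor $\Fin^\op\to\cS$, $y\mapsto K^y$. An object is a triple $(x,y,r)$ with $r\colon x\times y\to K$; we omit $r$ when $x$ or $y$ is empty. A map $(x,y,r)\to(x',y',r')$ consists of functions $f\colon x\to x'$ and $g\colon y'\to y$ and a homotopy $r(\id\times g)\simeq r'(f\times\id)$. Define wide subcategories by the following conditions:
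\[ \begin{array}{ll}
V\colon\ f\text{ bijective}, & \qquad V_0\colon\ f\text{ bijective and }g\text{ injective},\\
U\colon\ g\text{ bijective}, & \qquad U_0\colon\ g\text{ bijective and }f\text{ injective}.
\end{array} \]
Exchanging $x$ and $y$ gives an equivalence $\cC\simeq\cC^\op$ that swaps $U$ with $V$ and $U_0$ with $V_0$.

\begin{proposition}\label{prop:chu}\leavevmode
\begin{enumerate}
\item $V_0$ is stable under base change, and $V_0\slice X$ is a coresolution in $(\cC,V)$ for every $X$. Dually, $U_0$ is stable under cobase change, and $Y\slice U_0$ is a resolution in $(\cC,U)$ for every $Y$.
\item If $W\supseteq U_0\cup V_0$, then $\cC[W^{-1}]$ is terminal.
\item For $X=(\ast,\varnothing)$ and $Y=(\varnothing,\ast)$, the diagrams in \textup{(1)} satisfy $\colim_{j,i}\cC(X^j,Y_i)\simeq K$.
\item If $K$ is simply connected, then every map factors as $vu$ with $u\in U$ and $v\in V$. For any $K$, a map with $f$ and $g$ injective factors in this way with $u\in U_0$ and $v\in V_0$.
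\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $y\mapsto K^y$ takes pushouts along injections to pullbacks. So base changes of maps in $V_0$ exist and are computed in $\Fin\times\Fin^\op$, and they lie in $V_0$. The natural maps $(x,y,r)\to(x,\varnothing)$ are in $V_0$, so any functor that inverts $V_0$ inverts $V$. Now use Proposition~\ref{prop:canonical}(1).

(2) The natural zig-zag $(x,y,r)\to(x,\varnothing)\leftarrow(\varnothing,\varnothing)$ shows that $\gamma$ is equivalent to a constant functor. By the universal property, so is the identity of $\cC[W^{-1}]$.

(3) The natural maps $(\varnothing,y)\to(x,y,r)$ are in $U_0$. Moreover, $\cC((\varnothing,y),Y_i)\simeq y$, naturally in $y$ and $i$. Hence $P(x,y,r)\simeq y$ naturally. The $\infty$-category $(V_0\slice X)^\op$ is that of finite sets $y$ equipped with a map to $K$. The colimit of $P$ over it is thus the classifying space of the $\infty$-category of pointed finite sets with a map to $K$. The singletons form a coreflective subcategory of the latter, and this subcategory is equivalent to $K$.

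(4) Given $f$ and $g$, the remaining data of a map, including $r$ and $r'$, amount to a map $\Gamma\to K$. Here $\Gamma$ is the homotopy pushout of $x\times y\leftarrow x\times y'\to x'\times y'$. A factorization
\[ (x,y,r)\xrightarrow{(f,\id)}(x',y,m)\xrightarrow{(\id,g)}(x',y',r') \]
amounts to an extension $m$ of this map along $\Gamma\to x'\times y$. Since $\Gamma$ is a graph, any map from it to a simply connected space is homotopic to a constant, and so it extends. If $f$ and $g$ are injective, then $\Gamma\to x'\times y$ is equivalent to an injection of sets. In this case an extension exists because $K$ is nonempty.
\end{proof}

Take $K$ to be simply connected and not contractible, and let $W$ be the class of all maps. Then (T1)--(T4) hold for $V$, but $\Phi$ is the map $K\to\ast$. Here the diagrams have $\id_X$ as a terminal object and $\id_Y$ as an initial object, so they are calculi of fractions in Cisinski's sense.

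Now take $K$ to be a two-element set, and let $W$ consist of the maps with $f$ and $g$ injective. Then $\cC$ is an ordinary category, and $(W,U_0,V_0)$ satisfies every hypothesis of Corollary~\ref{cor:three} except the 2-out-of-3 property. The category $Z_{V_0,U_0}(X,Y)$ has two components, while the derived mapping space is contractible.

\begin{remark}
In the first of these examples, $V$ can be made to have base changes up to any prescribed connectivity. Let $K$ be $(n+3)$-connected, with $n\geq0$, and let $\pi\colon\cC\to\Fin\times\Fin^\op$ be the projection. The fibers of each map $h_A\to\pi^*h_{\pi A}$ are path spaces in finite powers of $K$, so they are $(n+2)$-connected. Given $A\to B$ in $\cC$ and $B'\to B$ in $V$, choose an object $A'$ lying over the pullback $\pi A\times_{\pi B}\pi B'$. The map $h_A\times_{h_B}h_{B'}\to\pi^*h_{\pi A'}$ has $(n+1)$-connected fibers. Hence $h_{A'}\to\pi^*h_{\pi A'}$ lifts to a map $h_{A'}\to h_A\times_{h_B}h_{B'}$. This lift has $n$-connected fibers, and $A'\to A$ lies in $V$. So there is no $n$ for which the hypothesis on $V$ in Theorem~\ref{thm:main} can be replaced by the existence of Ore squares that are pullbacks up to maps with $n$-connected fibers.
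\end{remark}

\end{document}
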